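\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\alphabet}{\mathcal{A}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\Hd}{\mathcal{H}_d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ins}[1]{\texttt{#1}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Values of topological entropy on trees]{On the values of topological entropy of tree-shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article studies the numbers that occur as topological entropies of tree-shifts of finite type on the $d$-tree. We show that every non-negative real algebraic number occurs, and so does the logarithm of every real algebraic number greater than one. What does restrict the entropy is computational complexity. It is always computable in polynomial time, and a binary sequence is computable in polynomial time if and only if, after polynomial padding, it is the binary expansion of an entropy. To obtain exact values, we construct polynomial recursions that compute their own errors and cancel them. As an application, it is undecidable whether a tree-shift of finite type has entropy one.
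\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the set of topological entropies of shifts of finite type on the $d$-tree, and in particular of axial products of Markov subshifts. We start with the definitions and the background of the question.

Fix $d\ge2$. The \emph{$d$-tree} $\tree$ is the free monoid generated by $f_1,\dots,f_d$, with root $\epsilon$. Let $\Xi_n$ be the set of words of length $n$ and $\Delta_n=\bigcup_{i\le n}\Xi_i$. A \emph{tree-shift of finite type} (tree-SFT) over a finite alphabet $\alphabet$ is a non-empty set $X$ consisting of all $x\in\alphabet^{\tree}$ whose blocks $(x_{gg'})_{g'\in\Delta_r}$, $g\in\tree$, belong to a given list \cite{AB}. The basic examples are the \emph{axial products}
\[
X_1\times\dots\times X_d=\{x\in\alphabet^{\tree}:(x_{gf_i^n})_{n\ge0}\in X_i\text{ for all }g\in\tree,\ 1\le i\le d\}
\]
of one-sided Markov subshifts $X_i$, which are called \emph{isotropic} when all $X_i$ coincide. Writing $\mathcal B_n(X)$ for the set of restrictions of points of $X$ to $\Delta_n$, the \emph{topological entropy} of Petersen and Salama \cite{PS18} is
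\begin{equation}\label{eq:entropy}
h(X)=\lim_{n\to\infty}\frac{\log|\mathcal B_n(X)|}{|\Delta_n|},
\end{equation}
with natural logarithms. We denote by $\Hd$ the set of entropies of all tree-SFTs on the $d$-tree.

On lattices, the corresponding sets are described by two theorems of very different kinds. In dimension one the answer is algebraic: by Lind \cite{Lind}, the entropies are the non-negative rational multiples of logarithms of Perron numbers. In higher dimensions it belongs to computability theory: by Hochman and Meyerovitch \cite{HM}, they are the non-negative numbers computable from above.

Much less is known on trees. Petersen and Salama \cite{PS20} expressed the entropy of the golden-mean tree-shift as an infinite series. Ban and Wu \cite{BW} gave a variational formula for the pressure of an isotropic axial product, approximated it with exponentially small error, and proved that it increases with $d$. The set of values was studied by Ban, Chang, Hu and Wu \cite{BCHW}, who showed that the entropies of isotropic products are dense in $[d\log2,\infty)$. For $d=2$ these entropies avoid $(0,\frac12\log2)$, whereas those of general axial products are dense in $[0,\infty)$, as shown by Ban, Hu and Lai \cite{BHL}. Such results concern the closure of the set and leave open the nature of its elements.\footnote{The algebraic characterization in \cite{BC2} concerns a different quantity, the growth rate of $\log\log|\mathcal B_n(X)|$.} Since blocks are counted by a polynomial recursion \cite{BC}, one might expect a nonlinear version of Lind's theorem. Recursions in one variable do obey arithmetic restrictions: their growth constants are irrational or integers \cite{WZ}.

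Our main result shows that every real algebraic number greater than one is the exponential of an entropy, and that the appropriate scale for $\Hd$ is polynomial time. Let $\mathbb F$ be the smallest subfield of $\mathbb R$ that contains the real algebraic numbers and is closed under $\exp$.

\begin{theorem}\label{thm:main}
Let $d\ge2$. Then, the following assertions hold.
\begin{enumerate}[(a)]
\item $\Hd$ contains every non-negative element of $\mathbb F$, and it contains $\log\beta$ for every real algebraic $\beta\ge1$.
\item For every tree-SFT $X$, the limit \eqref{eq:entropy} converges exponentially fast, and $h(X)$ can be computed to within $2^{-N}$ in time $O(N^3)$.
\item Let $s_n\in\{0,1\}$ for $n\ge1$. Then $s_n$ is computable in time polynomial in $n$ if and only if
\[
\sum_{n\ge1}s_n2^{-n^k}\in\Hd
\]
for some integer $k\ge2$. In that case, this holds for all large $k$.
\end{enumerate}
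Each number realized in (a) and, for large $k$, in (c) becomes the entropy of an axial product of Markov subshifts after multiplication by a suitable power of $d$.
\end{theorem}

\noindent Roughly speaking, we let the counting recursion run a computer that steers its growth rate. A polynomial cannot switch exactly between instructions, so the computer makes small errors at every step, and each of them changes the entropy. The main task is to make the computer evaluate all these errors and cancel them while it still has enough influence to do so. The construction is effective, which gives the following.

\begin{corollary}\label{cor:undecidable}
For every $d\ge2$, no algorithm decides whether a given tree-SFT on the $d$-tree has entropy $1$.
\end{corollary}

Some comments on the statement and the method are in order.
\begin{enumerate}
\item By (a), the numbers $1$, $\sqrt2$, $e$ and $\log\frac32$ belong to $\Hd$, and so does the entropy of every one-dimensional shift of finite type. Neither $1$ nor $\log\frac32$ occurs in dimension one.
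\item We do not determine $\Hd$ exactly, since (b) and (c) match only up to polynomial padding. The padding cannot be dropped: by (b) and the time hierarchy theorem, some positive numbers computable in polynomial time are not in $\Hd$. Also, our axial products are anisotropic, and the gap mentioned above shows that (a) fails for isotropic ones.
\item We use several known ideas. Words are encoded by real numbers, on which a machine acts by affine maps, as in Moore \cite{Moore}. Polynomials act on logarithms as max-plus maps, with a unit of length that grows in time, as in Moosbrugger's proof that positivity is undecidable for polynomial maps \cite{Moos}. Formulas are evaluated with three variables following Ben-Or and Cleve \cite{BOC}, and self-reference is used in the spirit of \cite{DRS}. In \cite{Moos} the errors only need to be bounded. The new point here is their exact cancellation.
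\end{enumerate}

The rest of the paper is arranged as follows. Section \ref{sec:prelim} relates tree-shifts to polynomial recursions and estimates the rate of convergence. Section \ref{sec:main} contains the construction, which is summarized in Theorem \ref{thm:realization}. The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:undecidable} are completed in Section \ref{sec:proofs}, and Section \ref{sec:examples} gives two examples.

\section{Preliminaries}\label{sec:prelim}
\subsection{Tree-shifts and polynomial recursions}
Throughout, $\|\cdot\|$ is the sup norm, $\one$ is the all-one vector, and constants may depend on $d$. A \emph{recursion of degree $D$} is a map $F:\mathbb R^m\to\mathbb R^m$ whose coordinates are non-zero homogeneous polynomials of degree $D\ge2$ with non-negative coefficients. For a positive vector $\mathbf x$, put
\[
G(F,\mathbf x)=\lim_{n\to\infty}D^{-n}\log\|F^n(\mathbf x)\|.
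\]
The limit exists in $[-\infty,\infty)$ because $\|F(\mathbf x)\|\le C\|\mathbf x\|^D$. The first lemma is standard (cf.~\cite{BC}).

\begin{lemma}\label{lem:count}
For every tree-SFT $X$, there are $r$ and a recursion $F$ of degree $d$ with integer coefficients such that $|\mathcal B_{n+r}(X)|$ is the sum of the coordinates of $F^n(\one)$.
\end{lemma}
\begin{proof}
Let $X$ be defined by blocks on $\Delta_r$, $r\ge1$. For $u\in\mathcal B_r(X)$, put $F_u(\mathbf x)=\sum\prod_{i=1}^d\mathbf x_{u_i}$, where the sum is over all $u_1,\dots,u_d\in\mathcal B_r(X)$ with $(u_i)_g=u_{f_ig}$ for $g\in\Delta_{r-1}$. Any $d$ points of $X$ beginning with such $u_1,\dots,u_d$ can be attached below the root of $u$ to form a point of $X$. By induction, $F^n(\one)_u$ counts the blocks in $\mathcal B_{n+r}(X)$ that extend $u$.
\end{proof}

\begin{lemma}\label{lem:converse}
\begin{enumerate}[(a)]
\item Let $F$ be a recursion of degree $D=d^k$ with coefficients in $(2d)^{-t}\mathbb Z$, let the entries of $\mathbf x$ be powers of two in $[2^{-t},2^t]$, and let $q$ be a positive multiple of $(2d)^{4t}$. Then $(d-1)d^{k-1}(G(F,\mathbf x)+\log q)$ is the entropy of an axial product of Markov subshifts.
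\item If $\alpha\in\Hd$, then $\alpha/d\in\Hd$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The recursion $\hat F_a(\mathbf y)=F_a(q\mathbf x_1\mathbf y_1,\dots,q\mathbf x_m\mathbf y_m)/(q\mathbf x_a)$ has integer coefficients, since $4(D-1)\ge D+2$. It satisfies $G(\hat F,\one)=G(F,\mathbf x)+\log q$. Write each $\hat F_a$ as a sum of \emph{terms} $\omega=\prod_{g\in\Xi_k}\mathbf y_{\omega(g)}$, regarding all occurrences of terms as distinct. Take as symbols the pairs $(\omega,g)$ with $g\in\Delta_{k-1}$. In $X_i$, the only successor of $(\omega,g)$ is $(\omega,gf_i)$ if $|g|<k-1$. If $|g|=k-1$, its successors are the pairs $(\omega',\epsilon)$ with $\omega'$ a term of $\hat F_{\omega(gf_i)}$.

Every symbol has a successor in every direction, so all locally admissible blocks extend. By induction, the number of blocks on $\Delta_{kn}$ whose root is $(\omega,\epsilon)$ for some term $\omega$ of $\hat F_a$ equals $\hat F^{n+1}(\one)_a$. Any other root symbol gives at most $\|\hat F^n(\one)\|^D$ blocks. Hence $\log|\mathcal B_{kn}|=D^{n+1}(G(\hat F,\one)+o(1))$, and we divide by $|\Delta_{kn}|\sim dD^n/(d-1)$.

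(b) Given $X$, let $X'$ consist of all labelings $x$ in which siblings carry equal labels and $(x_{gf_1})_{g\in\tree}\in X$. This is a tree-SFT with $|\mathcal B_n(X')|=|\alphabet|\,|\mathcal B_{n-1}(X)|$.
\end{proof}

\subsection{Rate of convergence}
We use two known facts. First, for each $m$ there is an integer $P$ with the following property: if $\varphi:\mathbb R^m\to\mathbb R^m$ is nonexpansive in the sup norm and has a fixed point, then $\varphi^{Pn}(u)$ converges for every $u$ (see \cite{Sine} and \cite[Chapter 4]{LN}). Second, if $\mathcal C$ is a polyhedral cone and $L$ is linear, then $\dist(v,\mathcal C\cap\ker L)\le C\|Lv\|$ for all $v\in\mathcal C$, by Hoffman's error bound \cite{Hoffman}. The next proposition is close to the geometric convergence of value iteration in \cite{SF}. We give a direct proof, since we need uniformity in the initial vector.

\begin{proposition}\label{prop:rate}
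If $F$ is a recursion of degree $d$ with integer coefficients, then $d^{-n}\log\|F^n(\one)\|$ converges exponentially fast.
\end{proposition}
\begin{proof}
Let $\tau(v)_a$ be the maximum of $(v_{a_1}+\dots+v_{a_d})/d$ over the monomials $\mathbf x_{a_1}\cdots\mathbf x_{a_d}$ of $F_a$. The map $\tau$ is nonexpansive and positively homogeneous, and $\max\tau(v)\le\max v$. The vectors $v_n=d^{-n}\log F^n(\one)$ satisfy $\|v_{n+1}-\tau(v_n)\|=O(d^{-n})$. Therefore they are bounded, and
\begin{equation}\label{eq:shadow}
\|v_{n+l}-\tau^l(v_n)\|=O(d^{-n})\quad\text{uniformly in }l.
\end{equation}
Let $\Gamma$ be the set of periodic points of $\tau$. It is a closed cone, equal to the fixed point set of both $\tau^P$ and $\tau^{P^2}$, and the distance to $\Gamma$ does not increase along orbits. Since $\tau^{P^2}$ is linear on each of finitely many polyhedral cones covering $\mathbb R^m$, we have
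\begin{equation}\label{eq:hoffman}
\dist(v,\Gamma)\le C\|\tau^{P^2}(v)-v\|.
\end{equation}

We claim that $\dist(\tau^N(v),\Gamma)\le\frac12\dist(v,\Gamma)$ for some $N$ and all $v$. Otherwise, for each $N$ there are $\gamma_N\in\Gamma$ and a unit vector $u_N$ such that the first $N$ iterates of $\gamma_N+u_N$ stay at distance more than $1/2$ from $\Gamma$. The maps $\varphi_N(u)=\tau^P(\gamma_N+u)-\gamma_N$ are nonexpansive and fix $0$. Along a subsequence, $u_N\to u$ and $\varphi_N\to\varphi$ locally uniformly. Choose $n$ with $\|\varphi^{P(n+1)}(u)-\varphi^{Pn}(u)\|<1/(2C)$. For large $N$ in the subsequence, \eqref{eq:hoffman} applied to $\tau^{P^2n}(\gamma_N+u_N)$ gives a contradiction.

By the claim, $\tau^n(v_n)$ is within $O(\vartheta^n)$ of a periodic point, for some $\vartheta<1$. The largest coordinate is constant along a periodic orbit. Together with \eqref{eq:shadow}, this gives $|\max v_{2n+l}-\max v_{2n}|=O(\vartheta^n+d^{-n})$ uniformly in $l$.
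\end{proof}

\section{Topological entropy and self-correcting recursions}\label{sec:main}
This section constructs recursions with a prescribed growth rate. We first explain the idea. The growth rate will be a series $\sum_nD^{-n}\log(\tilde g_nL_n)$, where $\tilde g_n$ is the factor that a simulated computer intends to contribute at time $n$, and $L_n$ is an error factor extremely close to $1$. The computer cancels $L_n$ by adjusting later factors $\tilde g_{n'}$. Its influence at time $n'$ is only of size $D^{-n'}$, which leaves no time to find the corrections digit by digit. They are therefore computed in real registers, by formulas that never subtract nearly equal numbers. We proceed in four steps.
\begin{description}
\item[(Step 1)] Introduce a register machine that computes exactly with small numbers, and a class of \emph{admissible} real numbers that it can approximate.
\item[(Step 2)] Drive this machine by an automaton, and embed both in a recursion.
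\item[(Step 3)] Show that the machine can compute the factors $L_n$ exactly, with a number of registers that does not depend on its own size.
\item[(Step 4)] Choose the program so that the series has the prescribed value.
\end{description}

\subsection{Step 1}
The register machine depends on integers $R$ and $p\ge2$ and on two dyadic rationals $\xi_1,\xi_2\in[-1,1]$. It has \emph{ordinary registers} $z_1,\dots,z_R$, and further registers $H_{ab}$, $0\le a\le b\le p$, which form an upper triangular matrix $H$. All take values in $[-1,1]$, and $z$ denotes the vector of all of them. The instructions are as follows.
\begin{enumerate}
\item[(I1)] Assign $[t,x,y]:=\frac{1+t}2x+\frac{1-t}2y$ to an ordinary register. Each of $t,x,y$ is an ordinary register or one of the constants $0,\pm1,\xi_1,\xi_2$.
\item[(I2)] \ins{load} makes $H$ bidiagonal, with diagonal $(1,\dots,1,z_1)$ and superdiagonal $(1,\dots,1)$; \ins{power} replaces all $H_{ab}$ simultaneously by $d^{a-b}(H^d)_{ab}$; \ins{read} assigns $H_{0p}$ to $z_1$.
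\item[(I3)] \ins{clear} sets all registers to $0$; \ins{idle} and \ins{pay} change nothing.
\end{enumerate}
The list of names of instructions depends only on $R$. With $x^\pm=(1\pm x)/2$, we have $[t,x,y]^\pm=t^+x^\pm+t^-y^\pm$ and $(xy)^\pm=x^+y^\pm+x^-y^\mp$. Also, $(H^d)_{ab}$ is a sum of at most $d^{b-a}$ products, so \ins{power} forms convex combinations of products and $0$. Hence, for every instruction $\Phi$,
\begin{equation}\label{eq:positive}
\Phi(z)^\pm\text{ are polynomials in }z^+,z^-\text{ of degree}\le d\text{ with coefficients}\ge0.
\end{equation}

A \emph{program} is a finite sequence of instructions (I1) and (I2) that reads no register before writing to it. Its \emph{width} is the number of ordinary registers it uses, and its \emph{cost} is the number of \ins{power} instructions. When a Turing machine prints a program, a run of consecutive \ins{power} instructions is specified by its length in binary. All other instructions are listed, so their number is bounded by the printing time.

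A number is \emph{stored} if it is the content of an ordinary register. From stored numbers one obtains negatives $[t,-1,1]$, products $[t,x,-x]$ and averages $[0,x,y]$, and hence all dyadic rationals in $[-1,1]$. From $t=1-2\varepsilon$ one obtains $[t,1,t]=1-2\varepsilon^2$ and $[0,1,t]=1-\varepsilon$. Thus $2^{-l}$ and $1-2^{-l}$ can be stored in $O(\log l)$ instructions. On the other hand, a stored number cannot be doubled, so we keep track of scales separately.

\begin{definition}
A number $x$ is \emph{held with order $\nu\in\mathbb Z$} if $x=2^{-\nu}a/(1+b/8)$, where $a$ and $b$ are stored.
\end{definition}

\noindent In this case $|x|\le2^{1-\nu}$, and the same registers hold $2^lx$ with order $\nu-l$. The order can always be lowered, and non-integer orders are understood to be rounded down. Orders are known to the Turing machine that prints the program.

\begin{lemma}\label{lem:arith}
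There is a constant $c_0$ such that the following hold for $x,x'$ held with orders $\nu,\nu'$.
\begin{enumerate}[(a)]
\item One can hold $x\pm x'$ with order $\min\{\nu,\nu'\}-c_0$ and $xx'$ with order $\nu+\nu'-c_0$. If $\nu\ge2$, one can hold $1/(1+x)$ with order $-c_0$.
\item Every rational in $[-1,1]$ equals $a/(1+b/8)$ for dyadic $a,b\in[-1,1]$ of comparable bit size, and so can be held with order $0$.
\item For $l\ge1$, one can store $a',b'$ with $x=2^{l-\nu}a'/(1-8^{-2^l}b')$. If $l\le\nu$, then $\lambda=2^{l-\nu}a'$ can be stored, and $x-\lambda$ can be held with order $3\cdot2^l$.
\end{enumerate}
The programs have cost zero and use $O(1)$ additional registers. They are printed in time polynomial in $l$ and in the bit sizes of the orders and of the given rational.
\end{lemma}
\begin{proof}
(a) Let $x,x'$ be given by $(a,b)$, $(a',b')$, and for a sum first equalize the orders. Each result has the form $2^{-\nu''}U/(1+c/2)$, where $\nu''$ is $\min\{\nu,\nu'\}$, $\nu+\nu'$ or $0$, and $U$ is a fixed polynomial with dyadic coefficients in stored numbers. Here $c=(b+b'+bb'/8)/4$ in the first two cases and $c=b/4+2^{1-\nu}a$ in the third, so $c$ can be stored. Multiply numerator and denominator by $(1-c/2)(1+c^2/4)$. The denominator becomes $1+(-c^4/2)/8$, and $2^{-c_0}$ times the numerator is an iterated average of products.

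(b) For a fraction with denominator $Q$, take the least $t$ with $2^t\ge8Q$ and multiply numerator and denominator by $2^{-t}\lfloor2^t/Q\rfloor$.

(c) Take $b'=b^{2^l}$ and $a'=a\cdot\frac{1-b/8}2\prod_{i=1}^{l-1}\frac{1+(b/8)^{2^i}}2$. Then $x-\lambda=8^{-2^l}b'x$.
\end{proof}

We use two consequences without further comment. First, a fixed polynomial with rational coefficients can be evaluated monomial by monomial. Its order is at least the least order of a monomial (the sum of the orders of its factors) minus a constant, and the number of additional registers does not depend on the polynomial. Second, repeated squaring holds $x^n$ with order $n(\nu-c_0)$. In particular, $d^w$ can be held with order $-O(w)$. Starting from a large fixed power of $1/d$, one can hold $d^{-w}$ with order $w/2$ for large $w$.

The purpose of the matrix $H$ is to produce high powers together with their exact Taylor remainders. Put $S_W(x)=\sum_{i<p}\binom Wix^i$. This is a polynomial in $x$ and $Wx$ whose coefficients depend only on $p$.

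\begin{lemma}\label{lem:taylor}
There is a constant $c_1$, independent of $p$, with the following property. Let $W=d^w$, and let $x$ be held with order $\nu\ge c_1w$, where $\nu$ is large in terms of $p$. Then one can hold
\[
S_W(x)-1\text{ and }(1+x)^W-1\text{ with order }\frac\nu2,\qquad(1+x)^W-S_W(x)\text{ with order }\frac{p\nu}2.
\]
The cost is $0$ for the first number and $2w$ for the others. The programs use $O(1)$ additional registers and are printed in time $O_p((\log\nu)^{O(1)})$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:arith}(c) with $l=\lceil\log_2\nu\rceil$, and put $\varepsilon=2^{l+1-\nu}$. Then $1+x=(1+\varepsilon a_1)/(1+\varepsilon a_2)$, where $a_2=-8^{-2^l}\varepsilon^{-1}b'$ and $a_1=(a'+2a_2)/2$ can be stored. For $i=1,2$, the number
\[
1+x_i:=(1-\varepsilon)(1+\varepsilon a_i)=[1-2\varepsilon,\,1,\,(1-\varepsilon)a_i]
\]
can be stored, and $x_i=\varepsilon((1-\varepsilon)a_i-1)$ can be held with order $\nu-O(\log\nu)$. If $c_1$ is large, then $x,x_1,x_2$ and their products with $W$ can all be held with order $3\nu/4$.

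Apply \ins{load} with $z_1=1+x_i$, obtaining a matrix $I+N$, and then apply \ins{power} $w$ times. The entry $(N^j)_{0p}$ is $x_i^{j-p}$ for $j\ge p$ and $0$ otherwise, so the result satisfies $H_{0p}=W^{-p}\sum_{j\ge p}\binom Wjx_i^{j-p}$. Therefore
\[
r_i:=(1+x_i)^W-S_W(x_i)=(Wx_i)^pH_{0p}
\]
can be held with order $3p\nu/4-O_p(1)$. Now $x_1=x+x_2+xx_2$, and
\[
(1+x)^W-S_W(x)=\frac{\bigl(S_W(x_1)-S_W(x)S_W(x_2)\bigr)+r_1-S_W(x)r_2}{S_W(x_2)+r_2}.
\]
The bracket is a fixed polynomial in $x,x_2,Wx,Wx_2$. For every positive integer $W$ it vanishes to order $p$ at $x=x_2=0$, so it can be written with monomials of degree at least $p$. The denominator is $1$ plus a number of order $3\nu/4-O_p(1)$. All the assertions follow from Lemma \ref{lem:arith}.
\end{proof}

\begin{definition}\label{def:adm}
A real number $\alpha$ is \emph{admissible} if there is a constant $C$ such that the following holds for every large $p$. There are rationals $\alpha_w\to\alpha$, indexed by the sufficiently large powers of two, and programs that hold $\alpha_{2w}-\alpha_w$ with order $pw/C$. These programs have width at most $C$ and cost at most $Cw$, do not use $\xi_1,\xi_2$, and are printed from $w$ by a Turing machine in time $O_p(w^{1/4})$.
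\end{definition}

\noindent Adding the increments from the last to the first, one holds $\alpha_{w'}-\alpha_w$ with order $pw/C-c_0$ for any $w'>w$, at cost $O(w')$. The losses do not accumulate, because successive orders double. Comparing with one fixed large index, one can thus hold $\alpha_w$, and also $1/\alpha_w$ if $\alpha\ne0$, with order $-O_p(1)$. Moreover, an instruction turns a common denominator $(2d)^t$ into a divisor of $(2d)^{dt+p}$. Hence $\alpha_w$ can be computed exactly in time $2^{O(w)}$ for large $w$, with an implied constant independent of $p$.

\begin{proposition}\label{prop:adm}
The admissible numbers form a field that contains the real algebraic numbers and is closed under $\exp$. If $s_n\in\{0,1\}$ is computable in time polynomial in $n$, then $\sum_ns_n2^{-n^k}$ is admissible for all large $k$.
\end{proposition}
\begin{proof}
The field property follows from the preceding observations and the identities $a'b'-ab=(a'-a)b'+a(b'-b)$ and $1/a'-1/a=(a-a')/(aa')$.

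For the series, let $\alpha_w$ be the sum over $n^k\le2pw$. An increment has $O_p(w^{1/k})$ terms, each of order at least $2pw$, so it can be held with order $pw$. The printing time is $O_p(w^{1/4})$ when $k$ is large.

Let $\alpha$ be algebraic with minimal polynomial $U$. Choose rationals $a_0,b_0$ close to $\alpha$ and $1/U'(\alpha)$, and use Newton's method without division:
\[
a_{i+1}=a_i-b_iU(a_i),\qquad b_{i+1}=b_i\bigl(2-b_iU'(a_{i+1})\bigr).
\]
We carry along the residuals $r_i=U(a_i)$ and $r_i'=1-b_iU'(a_i)$. Note that $r'_{i+1}=(1-b_iU'(a_{i+1}))^2$. By Taylor's formula, $a_{i+1}-a_i$ and $b_{i+1}-b_i$ are fixed polynomials in $a_i,b_i,r_i,r'_i$ lying in the ideal $(r_i,r'_i)$, and $r_{i+1},r'_{i+1}$ are fixed polynomials lying in its square. Take $C$ large, then $C'$ large, and then $r_0,r_0'$ small. By induction, $a_i,b_i$ are held with order $-C(i+1)$, the residuals with order $2^i+C'(i+2)$, and $a_{i+1}-a_i$ with order $2^i$. Put $\alpha_w=a_i$ with $i=\lceil\log_2(pw)\rceil$.

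Finally, let $\alpha$ be admissible with constant $C$. Put
\[
E(y)=\sum_{i<p}\frac{y^i}{i!},\qquad\Theta(a,u)=E(ad^{-u})^{d^u},\qquad\theta_w=\Theta(\alpha_w,w),
\]
so that $\theta_w\to e^\alpha$. Fix a power $c$ of $1/2$ with $4cc_1\le1$. We pass from $\theta_w$ to $\theta_{2w}$ by first replacing $\alpha_w$ with $a=\alpha_{2w}$, and then raising $u$ from $w$ to $2w$ in steps of size $cw$. Each of these $1+1/c$ changes multiplies $\Theta$ by a factor $(1+\delta)^{d^u}$ with $u\le2w$. For the first change, $\delta=E(ad^{-w})/E(\alpha_wd^{-w})-1$ contains the factor $\alpha_{2w}-\alpha_w$ and can be held with order $pw/(2C)$. For the others,
\[
\delta=\frac{E(y)^W}{E(Wy)}-1,\qquad\text{where }W=d^{cw},\ y=ad^{-u-cw}.
\]
Here $y$, $Wy=ad^{-u}$ and $x=E(y)-1$ can be held with order $w/3$, and Lemma \ref{lem:taylor} applies to $(1+x)^W-S_W(x)$. The difference $S_W(x)-E(Wy)$ vanishes to order $p$ at $y=0$ for every positive integer $W$, so it is a fixed polynomial in $y,Wy$ with monomials of degree at least $p$. Thus $\delta$ can be held with order $pw/7$.

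For large $p$, Lemma \ref{lem:taylor} applies to each $(1+\delta)^{d^u}$. It follows that $\theta_{2w}/\theta_w-1$ can be held with order $pw/C''$ and cost $O(w)$, with constants independent of $p$. Multiplying the earlier ratios holds $\theta_w$ with order $-O_p(\log w)$. One more multiplication gives $\theta_{2w}-\theta_w$, as required.
\end{proof}

\subsection{Step 2}
The instructions will be issued by an \emph{automaton} with finitely many states and three \emph{lines}. Each line consists of a \emph{read word} and a \emph{write word}, both in $\{1,2\}^*0$. In one step, the automaton reads and deletes the first letter of each read word. If this letter is $0$, the line \emph{turns}: the write word becomes the read word, and the write word is reset to $0$. The state and the three letters read form the current \emph{rule} $i$. According to the rule, the automaton then changes its state, puts at most two letters from $\{1,2\}$ in front of each write word, and emits an instruction $\Phi_i$. It has no access to the registers.

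\begin{lemma}\label{lem:schedule}
There is an absolute constant $c_2>0$, and for each $R$ an automaton, with the following property. Let $\rho\ge32$ be a power of two, $T_j=\rho^j$, $\mathsf M$ a Turing machine, and $j_0$ large in terms of $\rho$ and $\mathsf M$. Start the automaton at time $n_0=T_{j_0+1}/4$, with all read words equal to $0$ and with explicit write words of length at most $n_0$ determined by $\mathsf M,\rho,j_0$. Call $j>j_0$ \emph{good} if, on input $(j_0,j)$, the machine $\mathsf M$ prints within $T_j^{1/3}$ steps a program $\Pi_j$ of width at most $R$ and cost at most $c_2T_j$. As long as the indices $j=j_0+1,j_0+2,\dots$ are good, the automaton emits \ins{clear} at time $T_j/2$, then the instructions of $\Pi_j$ in order, and \ins{pay} at time $T_j$. At all other times it emits \ins{idle}.
\end{lemma}
\begin{proof}
The first line is a clock. Its initial write word is $1^{n_0-1}0$, and it receives one letter at each turn and two at every other step. Its length doubles in each pass, so it turns exactly at the times $n_0,2n_0,4n_0,\dots$.

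The second line is a work tape, initially containing $\mathsf M,\rho,j_0$. Use blocks of letters as tape symbols and pad both ends with blanks. Successive passes then act as alternating sweeps of a finite-state head, which may lengthen the tape. On this tape the automaton counts the turns of the clock, so that it knows in advance which turns occur at times $T_j/2$ and $T_j$. At time $T_j/2$ it starts to simulate $\mathsf M$. One step of $\mathsf M$ takes $O_{\mathsf M}(1)$ sweeps, so the simulation takes $O_{\mathsf M}(T_j^{2/3})$ steps. Instructions are emitted as they are printed.

The third line, initially $0$, executes runs of \ins{power}. The binary digits of the length $w$ are supplied one at a time, and the line builds $1^w0$ by doubling and possibly adding a letter. It then erases the word, emitting \ins{power} once for each letter. This takes $O(w)$ steps beyond the time spent on producing the digits. A line that is waiting simply copies its letters. For small $c_2$ and large $j_0$, everything is finished before time $T_j$.
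\end{proof}

We next describe the run by linear algebra. Let $\kappa\le d^{-6}$ be a power of $1/d$, and put
\[
B=\kappa^{-2},\qquad D=\kappa^{-3}.
\]
For a word $u=u_0u_1\cdots$, let $\langle u\rangle=\sum_lu_ld^{-4l}$, so that $0\le\langle u\rangle-u_0\le1/4$. Define $\sigma(0)=0$ and
\begin{equation}\label{eq:sigma}
\sigma(au)=2a\langle au\rangle-a^2+\kappa\sigma(u),\qquad a\in\{1,2\}.
\end{equation}
Then $0\le\sigma\le10$. Number the states by integers, and encode the configuration at time $n$ by $v_n\in\mathbb Q^{13}$. Its coordinates are the constant $1$; the state $s$ and its square; the numbers $\langle u\rangle,\langle u'\rangle,\sigma(u')$ for each line, with read word $u$ and write word $u'$; and a last coordinate that makes the sum of all coordinates zero.

Let $i_n$ be the rule at time $n$. Then $v_{n+1}=A_{i_n}v_n$ for linear maps $A_i$, with rows $A_{i,a}$, defined as follows. Deleting a letter $a\ne0$ sends $\langle u\rangle$ to $d^4(\langle u\rangle-a)$. A turn moves $\langle u'\rangle$ to the read coordinate and sets both write coordinates to $0$. Writing uses $\langle au'\rangle=a+d^{-4}\langle u'\rangle$ and \eqref{eq:sigma}. The new state coordinates are multiples of the constant one, and the last row is minus the sum of the others. The matrices $BA_i$ and the vector $B^{n_0}v_{n_0}$ are integral, and hence so is every $B^nv_n$. All $A_i$ and $v_n$ are bounded in terms of the automaton alone.

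\begin{lemma}\label{lem:scores}
There are linear forms $\ell_i$, bounded in terms of the automaton alone, such that $B\ell_i$ and $B(\ell_i+A_{i,a})$ have non-negative integer coefficients and
\begin{gather}
\ell_{i_n}(v_n)-\ell_i(v_n)\ge1+\|(A_i-A_{i_n})v_n\|\quad\text{for }i\ne i_n,\label{eq:margin}\\
\sum_{n\ge n_0}\kappa^n\ell_{i_n}(v_n)=0.\label{eq:telescope}
\end{gather}
\end{lemma}
\begin{proof}
For the rule $i$ with state $s'$ and letters $a_1,a_2,a_3$, put
\[
\ell_i(v)=M\Bigl(-(s-s')^2+\sum_{l=1}^3\bigl(2a_l\langle u^{(l)}\rangle-a_l^2\bigr)-\kappa\sum_{l:\,a_l=0}\sigma(u'^{(l)})\Bigr)+M'\sum_av_a,
\]
where $u^{(l)},u'^{(l)}$ are the words of line $l$. This is linear in the coordinates, and the last term vanishes at every $v_n$. A wrong state lowers the bracket by at least $1$. Since $2a\langle u\rangle-a^2=\langle u\rangle^2-(\langle u\rangle-a)^2$, a wrong letter lowers it by at least $1/2-10\kappa\ge1/4$. So a large integer $M$ gives \eqref{eq:margin}, and a large integer $M'$ then makes the coefficients non-negative.

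Let $\Sigma_n$ be the sum of $\sigma$ over the three read words at time $n$. By \eqref{eq:sigma} for the lines that do not turn, and by $\sigma(0)=0$ for those that do, $\ell_{i_n}(v_n)=M(\Sigma_n-\kappa\Sigma_{n+1})$. The series telescopes to $M\kappa^{n_0}\Sigma_{n_0}=0$.
\end{proof}

\noindent Identity \eqref{eq:telescope} is the reason for using lines in place of ordinary tapes. Reading a letter contributes to the growth rate. Since a word is always read without interruption, its total contribution $\sigma$ can be subtracted in advance.

For a linear form $\ell=\sum_a\ell^{(a)}v_a$ and a positive vector $y$, write $y^{[\ell]}=\prod_ay_a^{B\ell^{(a)}}$. Start from $y_{n_0,a}=2^{B^{n_0}v_{n_0,a}}$, the register vector $z_{n_0}=0$, and $Z_{n_0}=1$. Define
\begin{equation}\label{eq:system}
\begin{gathered}
Q_n=\sum_iy_n^{[\ell_i]},\qquad\gamma_{n,i}=\frac{y_n^{[\ell_i]}}{Q_n},\qquad g_n=1+z_{n,1}\sum_{i:\,\Phi_i=\ins{pay}}\gamma_{n,i},\\
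y_{n+1,a}=\sum_i\gamma_{n,i}\,y_n^{[A_{i,a}]},\qquad z_{n+1}=\sum_i\gamma_{n,i}\Phi_i(z_n),\qquad Z_{n+1}=Z_n^DQ_n^2g_n.
\end{gathered}
\end{equation}
By \eqref{eq:positive}, Lemma \ref{lem:scores} and $1+z_{n,1}=2z_{n,1}^+$, the quantities $Q_n$, $Q_ng_n$, $Q_ny_{n+1}$ and $Q_nz_{n+1}^\pm$ are non-zero polynomials in $y_n,z_n^+,z_n^-$ with non-negative coefficients. Their degrees are $O(B)$, and so at most $D/2$ if $\kappa$ is small in terms of the automaton. Consequently, the vectors
\[
Z_n\cdot(1,y_n,z_n^+,z_n^-),\qquad n\ge n_0,
\]
form an orbit of a recursion $F$ of degree $D$. We denote its initial vector by $\mathbf x$.

\subsection{Step 3}
In \eqref{eq:system}, every instruction is executed at every step with a positive weight. We compare this with the intended computation, given by $\tilde z_{n_0}=0$ and $\tilde z_{n+1}=\Phi_{i_n}(\tilde z_n)$. Put $\tilde g_n=1+\tilde z_{n,1}$ if \ins{pay} is emitted at time $n$, and $\tilde g_n=1$ otherwise. Define $\eta_n$, $J_n$ and $L_n$ by
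\[
y_{n,a}=2^{B^nv_{n,a}}(1+\eta_{n,a}),\qquad Q_n=2^{B^{n+1}\ell_{i_n}(v_n)}J_n,\qquad L_n=J_n^2g_n/\tilde g_n.
\]

\begin{lemma}\label{lem:errors}
Let $n_0$ be large in terms of $\kappa$ and the automaton. For $n\ge n_0$, one can hold $\eta_{n,a}$ and $J_n-1$ with order $B^{n/9}-O_\kappa(n)$, and $\gamma_{n,i}$ with order $B^n$ for $i\ne i_n$. The programs have cost zero and width bounded by an absolute constant. They are printed from the initial words in time $O_\kappa(n^{O(1)})$.
\end{lemma}
\begin{proof}
Constants may depend on $\kappa$ and the automaton, except for the width. Put
\[
\varepsilon_{n,i}=2^{B^{n+1}(\ell_i-\ell_{i_n})(v_n)},\qquad\omega_{n,i,a}=2^{B^{n+1}(A_{i,a}-A_{i_n,a})(v_n)}.
\]
The exponents are integers with $O(n)$ bits, found by simulating the automaton. For $i\ne i_n$, both $\varepsilon_{n,i}$ and $\varepsilon_{n,i}\omega_{n,i,a}$ are at most $2^{-B^{n+1}}$ by \eqref{eq:margin}. With $Y_n=\one+\eta_n$, equations \eqref{eq:system} read
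\begin{gather*}
J_n=\sum_i\varepsilon_{n,i}Y_n^{[\ell_i]},\qquad\gamma_{n,i}=\varepsilon_{n,i}Y_n^{[\ell_i]}/J_n,\\
\eta_{n+1,a}=\bigl(Y_n^{[A_{i_n,a}]}-1\bigr)+\sum_{i\ne i_n}\gamma_{n,i}\bigl(\omega_{n,i,a}Y_n^{[A_{i,a}]}-Y_n^{[A_{i_n,a}]}\bigr).
\end{gather*}
We run these formulas from $\eta_{n_0}=0$, accumulating the sums term by term. Only thirteen numbers are carried from one time to the next, so the width is an absolute constant.

The error of the constant coordinate is always zero. The first bracket is a polynomial without constant term in the numbers $\eta_{n,b}$ and $\eta_{n,b}/(1+\eta_{n,b})$, where $b$ ranges over the non-constant coordinates occurring in $A_{i_n,a}$. As long as all orders exceed a constant, the orders $\nu_{n,a}$ of $\eta_{n,a}$ therefore satisfy
\[
\nu_{n+1,a}\ge\min\{B^{n+1},\min\nolimits_b\nu_{n,b}\}-O(1),\qquad\nu_{n_0,a}=B^{n_0},
\]
with $b$ as before. Thus $\nu_{n,a}\ge B^t-O(n)$, where $t$ is the earliest starting time of a chain of such dependencies ending at time $n$.

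Apart from its last member, a chain consists of coordinates of a single line. At a turn of that line, the write coordinates pass only to the read coordinate, and the old read coordinate is discarded. The read coordinate never passes to a write coordinate. So the line turns at most once in $[t,n)$. On the other hand, all words at time $t$ have length at most $2t$. Hence each line turns in $[t,3t)$, and again in $[3t,9t)$. It follows that $t>n/9$. For large $n_0$ the orders do remain large, and the assertions follow.
\end{proof}

By Lemma \ref{lem:errors}, $\log y_{n,a}=O(B^n)=o(D^n)$, so $G(F,\mathbf x)=\lim D^{n_0-n}\log Z_n$. Since $B/D=\kappa$, identity \eqref{eq:telescope} removes the powers of two in $Q_n$, and we obtain
\begin{equation}\label{eq:G}
G(F,\mathbf x)=D^{n_0-1}\sum_{n\ge n_0}D^{-n}\log(\tilde g_nL_n).
\end{equation}

The factor $L_n$ depends on all the registers, so the machine is too small to compute it by keeping a copy of them. It can, however, afford time exponential in $n$, because $L_n-1$ is doubly exponentially small.

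\begin{proposition}\label{prop:leak}
There is an integer $c_3$, depending only on the automaton, with the following property. Suppose that $B\ge p^{4c_3}$, that $n_0$ is large in terms of $p$, $\kappa$ and the automaton, and that $\xi_1,\xi_2$ have at most $2^{n_0}$ bits. Let $n\ge n_0$. If \ins{pay} is emitted at time $n$, assume that \ins{clear} was emitted at time $n/2$ and that $|\tilde z_{n,1}|\le1/2$. Then $L_n-1$ can be held with order $B^{n/10}$. The program has cost zero and width bounded by an absolute constant, and it is printed from $\xi_1,\xi_2$ and the initial words in time $p^{c_3n}$.
\end{proposition}
\begin{proof}
Implied constants depend only on the automaton unless indicated. Let $\varepsilon=2^{-B^{\lfloor n/2\rfloor}}$. We first write $f=(g_n-\tilde g_n)/\varepsilon$ as a circuit of small depth. We have
\[
z_{t+1}=\Phi_{i_t}(z_t)+\sum_{i\ne i_t}\gamma_{t,i}\,(\Phi_i-\Phi_{i_t})(z_t).
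\]
If \ins{pay} is not emitted at time $n$, then $f=z_{n,1}\sum_{i:\,\Phi_i=\ins{pay}}\gamma_{n,i}/\varepsilon$. If it is, put $\zeta_t=(z_t-\tilde z_t)/\varepsilon$. Then $f=\zeta_{n,1}-z_{n,1}\sum_{i:\,\Phi_i\ne\ins{pay}}\gamma_{n,i}/\varepsilon$, and
\[
\zeta_{t+1}=\frac{\Phi_{i_t}(z_t)-\Phi_{i_t}(\tilde z_t)}\varepsilon+\sum_{i\ne i_t}\frac{\gamma_{t,i}}\varepsilon\,(\Phi_i-\Phi_{i_t})(z_t),\qquad t\ge n/2.
\]
The first term vanishes at $t=n/2$ because of \ins{clear}. For later $t$ it is a polynomial in $z_t,\tilde z_t,\zeta_t$. Each coordinate in these recursions has bounded degree and $p^{O(1)}$ terms. Hence $f$ is computed by a circuit with binary gates $+,-,\times$ and depth $h=O(n\log p)$. Its inputs are the coefficients of the instructions, the numbers $\gamma_{t,i}$ with $i\ne i_t$, and, for $t\ge n/2$, their quotients by $\varepsilon$. Each input can be held with order $-O(1)$ by Lemmas \ref{lem:arith} and \ref{lem:errors}.

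We evaluate the circuit as in \cite{BOC}. On three variables $r_1,r_2,r_3$, an assignment $r_a\leftarrow r_a\pm fr_b$ with $a\ne b$ is a composition of at most $4^h$ assignments of the same form in which $f$ is replaced by an input. This follows by induction on the depth. For a sum it is clear, and $r_3\leftarrow r_3+f_1f_2r_1$ is achieved by
\[
r_2\leftarrow r_2+f_2r_1,\quad r_3\leftarrow r_3+f_1r_2,\quad r_2\leftarrow r_2-f_2r_1,\quad r_3\leftarrow r_3-f_1r_2.
\]
Start from $(1,0,0)$, and recompute each input from scratch whenever it is needed. Every assignment lowers the least order of $r_1,r_2,r_3$ by $O(1)$. Thus $f$ is held with order $-p^{O(n)}$, by a program of absolutely bounded width that is printed in time $p^{O(n)}$. For large $c_3$, this holds $g_n-\tilde g_n$ with order $B^{\lfloor n/2\rfloor}-p^{c_3n}\ge B^{n/9}$.

Finally, $\tilde g_n\ge1/2$ is a rational number of bit size $O_p((2d)^n)$. The printing machine computes it exactly, and $1/\tilde g_n$ is held with order $-1$ by Lemma \ref{lem:arith}(b). It remains to combine Lemma \ref{lem:errors} with $L_n=J_n^2(1+(g_n-\tilde g_n)/\tilde g_n)$.
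\end{proof}

\subsection{Step 4}
\subsubsection{Realization of admissible numbers}
We now choose the programs $\Pi_j$ so as to prescribe the value of \eqref{eq:G}.

\begin{theorem}\label{thm:realization}
Let $\theta>1$ be admissible. Then $d^m(d-1)\log\theta$ is the entropy of an axial product of Markov subshifts for some $m\ge0$, and $(d-1)\log\theta\in\Hd$.
\end{theorem}
\begin{proof}
\emph{Parameters.} Let $C$ be the constant of Definition \ref{def:adm} for $\theta$. The programs below have width at most $C$ plus an absolute constant, and we take this number as $R$. This fixes the automaton and $c_3$. Put $\mu=16c_3$. Next, let $\rho$ be a large power of two, $p=\rho^4$ and $T_j=\rho^j$, and let $\kappa$ be the largest power of $1/d$ with $B\ge\rho^{20\mu}$. Then $B\ge p^{4c_3}$, and $D=d^k$ with
\[
k=O(\log\rho).
\]
Let $\theta_w$ be the approximants for this $p$. The last parameter is $j_0$, which is large in terms of all the others. Write $T=T_{j_0}$, so that $n_0=\rho T/4$.

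\emph{Initial discrepancy.} Let $q_1$ be a multiple of $2d$ nearest to $\theta_T^{D^T}$, and put $x_{j_0}=q_1\theta_T^{-D^T}-1$. Since $\theta_T\to\theta>1$, we have $|x_{j_0}|\le2^{-T_{j_0+2}}$ for large $j_0$. Using Lemma \ref{lem:arith}(b), define the two constants of the register machine by
\[
x_{j_0}=2^{-T_{j_0+2}}\,\xi_1/(1+\xi_2/8).
\]
They can be computed from $j_0$ in time $2^{O(T\log\rho)}$. For large $\rho$, this time, and hence their bit size, is at most $2^{n_0}$. Two instructions now hold $x_{j_0}$ with order $T_{j_0+2}$.

\emph{One correction.} Suppose that $x_j$ is held with order $T_{j+2}$, and let $W=D^{T_{j+1}-T_j}$. Every exponent below has the form $d^w$ with $w\le kT_{j+1}$. Since $\rho\ge c_1k$, Lemma \ref{lem:taylor} applies to these exponents and to any number of order at least $T_{j+2}$.

Hold $\lambda^*=1/S_W(x_j)-1$ with order $T_{j+2}/3$, at cost zero. Lemma \ref{lem:arith}(c) with $2^l=T_{j+3}$ gives a stored number $\lambda_{j+1}$ such that $\lambda_{j+1}-\lambda^*$ is held with order $3T_{j+3}$. Clearly $|\lambda_{j+1}|\le1/2$. Define
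\begin{equation}\label{eq:update}
1+x_{j+1}=\Bigl((1+x_j)^W(1+\lambda_{j+1})\Bigr)\cdot\Bigl(\frac{\theta_{T_j}}{\theta_{T_{j+1}}}\Bigr)^{D^{T_{j+1}}}\cdot L_n^{D^{T_{j+1}-n}},
\end{equation}
where the last factor is present only if $j+1=\mu n$ for an integer $n\ge n_0$. We claim that each of the three factors is $1$ plus a number that can be held with order $2T_{j+3}$. The first factor equals
\[
1+\frac{(1+x_j)^W-S_W(x_j)}{S_W(x_j)}+(1+x_j)^W(\lambda_{j+1}-\lambda^*),
\]
and the Taylor remainder has order $pT_{j+2}/2=T_{j+6}/2$. For the second, $\theta_{T_j}/\theta_{T_{j+1}}-1$ has order $T_{j+4}/C-O_p(1)\ge4T_{j+3}$. For the third, Proposition \ref{prop:leak}, whose hypotheses are checked below, gives $L_n-1$ the order $B^{n/10}\ge T_{2j+2}\ge4T_{j+3}$. In both cases Lemma \ref{lem:taylor} proves the claim. Therefore $x_{j+1}$ can be held with order $T_{j+3}$, at an additional cost $O(T_{j+1}\log\rho)$.

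\emph{The programs.} For $j\ge j_0$, let $\Pi_{j+1}$ perform these corrections from $x_{j_0}$ up to $x_j$, and then store $\lambda_{j+1}$ in $z_1$. The last part has cost zero, so the total cost is $O(T_j\log\rho)$. This is at most $c_2T_{j+1}$ for large $\rho$. The program involves $L_n$ only for $n_0\le n\le j/\mu$, and the corresponding part is printed in time $p^{c_3n}\le T_j^{1/4}$. The digits of $\xi_1,\xi_2$ are needed only if there is such an $n$, and then $2^{n_0}\le T_j^{1/4}$ as well. So $\Pi_{j+1}$ is printed in time $O_\rho(jT_j^{1/4})$.

The printing procedure uses the initial words of the automaton, which contain the code of the printing machine. By Kleene's recursion theorem, there is a machine $\mathsf M$ that first writes down its own code and then carries out this procedure. It receives $j_0$ as an input and so does not depend on it. For large $j_0$, it prints $\Pi_{j+1}$ within $T_{j+1}^{1/3}$ steps for all $j\ge j_0$.

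We verify by induction that all indices are good and all programs are correct. Suppose that this is so up to $j$. By Lemma \ref{lem:schedule}, before time $T_{j+1}/2$ the instruction \ins{pay} is emitted exactly at the times $T_i$ with $j_0<i\le j$. It follows \ins{clear} at time $T_i/2$, and $\tilde z_{T_i,1}=\lambda_i$. Thus the hypotheses of Proposition \ref{prop:leak} hold for $n_0\le n\le j/\mu$, which is all that $\Pi_{j+1}$ requires. In particular, $\tilde g_{T_i}=1+\lambda_i$ for all $i>j_0$, and $\tilde g_n=1$ at all other times.

\emph{The entropy.} Taking logarithms in \eqref{eq:update} and summing, we obtain
\begin{multline*}
D^{-T_j}\log(1+x_j)=D^{-T}\log q_1+\sum_{j_0<i\le j}D^{-T_i}\log(1+\lambda_i)\\
+\sum_{n_0\le n\le j/\mu}D^{-n}\log L_n-\log\theta_{T_j}.
\end{multline*}
Let $j\to\infty$. The left side tends to zero, so \eqref{eq:G} gives
\begin{equation}\label{eq:final}
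G(F,\mathbf x)+\log q=D^{n_0-1}\log\theta,\qquad\text{where }q=q_1^{D^{n_0-1-T}}.
\end{equation}
The recursion $F$ and the vector $\mathbf x$ satisfy the hypotheses of Lemma \ref{lem:converse}(a) with $t=O_\rho(B^{n_0})=O_\rho(D^{2n_0/3})$. Since $2d$ divides $q_1$ and $T\le n_0/8$, the integer $q$ is divisible by $(2d)^{4t}$ for large $j_0$. Both assertions now follow from Lemma \ref{lem:converse}.
\end{proof}

\subsubsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:undecidable}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) A one-point shift has entropy $0$. If $\alpha\in\mathbb F$ is positive, or if $\beta>1$ is algebraic, then $\theta=\exp(\alpha/(d-1))$, respectively $\theta=\beta^{1/(d-1)}$, is admissible by Proposition \ref{prop:adm}. Apply Theorem \ref{thm:realization}.

(b) Exponential convergence follows from Lemma \ref{lem:count} and Proposition \ref{prop:rate}. To obtain $N$ bits, iterate $F$ for $O(N)$ steps in floating point arithmetic, with mantissas and exponents of $O(N)$ bits. Only positive numbers are added and multiplied, so each step has relative error $O(2^{-2N})$ for a suitable mantissa length. The maps $v\mapsto d^{-n-1}\log F(\exp(d^nv))$ are nonexpansive, so these errors merely add up in $d^{-n}\log F^n(\one)$. The iteration and the final logarithm take time $O(N^3)$.

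(c) If $s_n$ is computable in polynomial time, then the series is admissible for all large $k$, and we conclude as in (a). Conversely, suppose that the series lies in $\Hd$ for some $k\ge2$. Since $\sum_{l>n}2^{-l^k}\le2^{-n^k-2}$ for every $n$, an approximation to within $2^{-n^k-2}$ determines $s_1,\dots,s_n$ successively. By (b), such an approximation is found in time $O(n^{3k})$.

The statement about axial products is contained in Theorem \ref{thm:realization}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:undecidable}]
For a Turing machine $\mathsf N$, put $\delta=2^{-2^t}$ if $\mathsf N$ halts at step $t$ on the empty input, and $\delta=0$ if it never halts. Let $\theta=\exp(1/(d-1))+\delta$. Adding $\delta$ to the $w$-th approximant of $\exp(1/(d-1))$ whenever $2^t\le pw$ shows that $\theta$ is admissible, with constants independent of $\mathsf N$. The additional printing time is polynomial in $\log(pw)$ and in the length $|\mathsf N|$ of the code.

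In the proof of Theorem \ref{thm:realization}, put the code of $\mathsf N$ on the work tape as a further input of $\mathsf M$, and require $j_0\ge|\mathsf N|$. This adds only a polynomial in $j$ to the printing time of $\Pi_j$. Hence $\mathsf M$ and all parameters other than $j_0$ can be chosen independently of $\mathsf N$, and $j_0=\max\{j_*,|\mathsf N|\}$ works for a constant $j_*$. Then $\xi_1,\xi_2,q,F,\mathbf x$, and with them the tree-SFT of Lemma \ref{lem:converse}, are computable from $\mathsf N$. Its entropy $(d-1)\log\theta$ equals $1$ if and only if $\mathsf N$ never halts.
\end{proof}

\section{Examples}\label{sec:examples}
We close with two examples related to Theorem \ref{thm:realization}. The first is $\alpha=\sum_{n\ge1}2^{-n!}$. Truncating the series at $n!\le2pw$ shows, as in Proposition \ref{prop:adm}, that $\alpha$ is admissible. Hence $\alpha\in\Hd$, and the entropy of a tree-SFT can be a Liouville number.

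For the second, take $\theta=3/2$, and let $\hat F$ be the integer recursion obtained in Lemma \ref{lem:converse}. By \eqref{eq:final},
\[
\lim_{n\to\infty}\|\hat F^n(\one)\|^{1/D^n}=(3/2)^{D^{n_0-1}}.
\]
So a system of polynomial recursions with non-negative integer coefficients can have a growth constant that is rational but not an integer. For an integer sequence $x_{n+1}=U(x_n)$ tending to infinity, with a single polynomial $U$ of degree at least two, this is impossible by \cite{WZ}.

\end{document}
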